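\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate,amssymb}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{sit}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\tr}{\mathrm{tr}}
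\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rational varieties without standard charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flexibility of affine cones and universal torsors is often proved by
covering the base with affine spaces or other standard charts. We show
that no countable list of charts suffices for all smooth projective
rational varieties, even after stabilization. In particular, there is a
smooth projective rational fivefold $X$ such that no product of $X$
with affine and projective spaces has a Zariski open subset that is
contractible, or is a torus, or can be defined over $\overline{\Q}$. The
obstruction is a form of the Clemens--Griffiths criterion that holds in
every dimension.
\end{abstract}

\subjclass[2020]{14R20, 14M20; secondary 14R10, 14K30, 14E05}
\maketitle

\section*{Introduction}

We work over $\C$. Varieties are irreducible, and open subsets are
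Zariski open and non-empty. An open subset is {\em big} if its complement
has codimension at least two.

Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg proved that an
affine variety of dimension $\ge2$ is flexible exactly when its special
automorphism group is infinitely transitive on the smooth locus, and that
such a variety is unirational \cite[Theorem 0.1, Proposition 5.1]{AFKKZ}.
Their paper ends with the prospect of a converse. According to a
conjecture of Bogomolov, Karzhemanov and Kuyumzhiyan
\cite[Conjecture 1.4]{BKK}, every unirational variety should be stably
birational to a flexible one.

For a rational variety $X$ the conjecture holds trivially. For
applications, however, one wants flexibility on a cone or a torsor over
$X$ itself. The usual way to obtain it is through charts. If a smooth
projective variety is covered by affine spaces, then its universal torsor
is flexible \cite{APS}. Suitable coverings by flexible open subsets give
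flexible affine cones \cite{MPS}. Coverings by big open subsets of affine
spaces, which define the class $\cA$ of Oka theory, give Gromov
ellipticity; see \cite[\S3.5]{Gr}, \cite[\S6.4]{Fo}, and \cite{AKZ}.

A smooth projective rational variety need not contain an open affine
space. A smooth intersection of two quadrics in $\PP^5$ is an example, by
the classification of the completions of $\A^3$ with $b_2=1$ \cite{Fu}.
This argument says nothing about products with $\A^N$ or $\PP^N$, and in
this subject one extra variable often removes an obstruction. Recent
instances are the flexibility of the cylinder over the Russell cubic
\cite{Po} and the counterexamples to cancellation discussed in
\cite{ADWW}. Moreover, Banecki showed that every smooth projective
rational variety is Gromov elliptic \cite{Ba}; see also \cite{Ka}. One may
therefore hope that every such variety acquires standard charts after
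stabilization.

Our main result shows that this fails, whatever countable set of varieties
is declared to be standard.

\begin{thm}\label{main}
Let $\cC$ be a countable set of smooth quasi-projective varieties. There
is a smooth projective rational fivefold $X$ with the following property.
Let $\cP\to X$ be a tower of projectivized vector bundles, possibly
$\cP=X$, and let $T$ be a point or a unirational member of $\cC$. Then no
open subset $U\subseteq\cP\times T$ satisfies either of the conditions
\begin{enumerate}[(a)]
\item $U$ is isomorphic to a big open subset of a member of $\cC$;
\item $H^2(U,\Z)=H^3(U,\Z)=0$.
\end{enumerate}
\end{thm}

For instance, let $\cC$ consist of all smooth quasi-projective varieties
defined over $\overline\Q$. Then $X$ is birational to $\PP^5$, and yet no
open subset of
$$
X\times\A^{n_0}\times\PP^{n_1}\times\dots\times\PP^{n_r}
$$
can be defined over $\overline\Q$. In particular, none is an affine space
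or a torus. By (b), none is an exotic affine space. The same is true if
$X$ is replaced by an affine cone or by the universal torsor over it; see
Corollary \ref{cones}.

The mechanism is easiest to see in the next statement. The criterion of
Clemens and Griffiths \cite{CG} concerns rational threefolds. If
rationality is replaced by the presence of an open affine space, then a
vanishing Hodge number can take the place of the restriction on the
dimension. We write $J^3(Z)$ for the intermediate Jacobian attached to
$H^3(Z,\Z)$.

\begin{thm}\label{CGthm}
Let $Z$ be a smooth projective variety with $h^{3,1}(Z)=0$. Suppose that
$Z$ has an open subset $U$ with $H^2(U,\Z)=H^3(U,\Z)=0$, for example an
affine space. Then $J^3(Z)$ is isomorphic, as a complex torus, to a product
of Jacobians of curves.
\end{thm}

If $Z$ is rational, then both $h^{3,1}(Z)$ and $J^3(Z)$ are unchanged by
multiplication with a projective space. The fivefold of Theorem \ref{main}
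has $h^{3,1}=0$, and its intermediate Jacobian is an abelian surface that
carries no principal polarization.

These results fall short of the two main conjectural converses. We
settle neither the conjecture of \cite{BKK} nor Gromov's question whether
smooth projective unirational varieties are elliptic; see \cite{Za1, Za2}
for their status. Nor do we prove that the cones over $X$ fail to be stably
flexible, since flexible open subsets that vary with the moduli of $X$ are
not excluded.

Several ingredients are borrowed. Counting exceptional divisors by means of
weak factorization is the method of Lin and Shinder \cite{LS}; the case of
surfaces over a non-closed field, including sextic del Pezzo surfaces, is
treated in \cite{LSZ}. The birational map in Lemma \ref{link} is classical,
see \cite{Is}. The curve of genus two comes from the gluing construction
of Frey and Kani \cite{FK}, and the use of vanishing wedge products goes back
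to Castelnuovo and de Franchis. The new points are the constraint that a
standard chart puts on the boundary divisors, and a smooth projective
rational variety that violates it.

Section \ref{s1} introduces an invariant of open varieties and proves
Theorem \ref{CGthm}. In Section \ref{s2} we exhibit a virtual Hodge
structure that has no principally polarized representative. Section
\ref{s3} realizes it on a rational fivefold. Theorem \ref{main} is proved
in Section \ref{s4}, and Section \ref{s5} contains applications and
problems.

\section{Boundary divisors and intermediate Jacobians}\label{s1}

\subsection{An invariant of open varieties}

\begin{nota}\label{not1}
By a {\em lattice} we mean a polarizable Hodge structure of weight one on a
free $\Z$-module of finite rank, with no restriction on the Hodge types.
Morphisms of lattices are morphisms of Hodge structures. A polarization is
{\em principal} if it is unimodular.

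Let $K$ be the Grothendieck group of lattices with respect to direct sums.
Thus $[H]=[H']$ in $K$ if and only if $H\oplus N\cong H'\oplus N$ for some
lattice $N$. Let $K'$ be the Grothendieck group of polarizable rational
Hodge structures of weight two. By semisimplicity, $K'$ is free on the
simple objects.

For a polarizable rational Hodge structure $H$ of even weight, $H_\tr$
denotes the complement of the subspace of Hodge classes. For a smooth
projective variety $V$ put
$$
\eta(V)=\Bigl(\bigl[H^3(V,\Z)(1)/\text{torsion}\bigr],\
\bigl[H^4(V,\Q)_\tr(1)\bigr]\Bigr)\in K\oplus K'.
$$
For any variety $D$ with smooth projective model $\tilde D$ put
$$
\eps(D)=\Bigl(\bigl[H^1(\tilde D,\Z)\bigr],\
\bigl[H^2(\tilde D,\Q)_\tr\bigr]\Bigr)\in K\oplus K'.
$$
The class $\eps(D)$ is a stable birational invariant of $D$, and it
vanishes if $D$ is unirational.

A {\em completion} of a smooth quasi-projective variety $U$ is a smooth
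projective variety $V$ containing $U$ as an open subset. Its {\em boundary
divisors} are the prime divisors of $V$ that do not meet $U$. The set
$V\setminus U$ may also have components of higher codimension.
\end{nota}

The following lemma is a Hodge-theoretic form of the count in \cite{LS}.

\begin{lem}\label{inv}
Let $V$ be a completion of $U$ with boundary divisors $D_1,\dots,D_r$. The
class
$$
\chi(U)=(\chi_1(U),\chi_2(U)):=\eta(V)-\sum_{i=1}^r\eps(D_i)
$$
depends only on $U$. It does not change if $U$ is replaced by a big open
subset.
\end{lem}

\begin{proof}
By the weak factorization theorem \cite[Theorem 0.1.1]{AKMW}, any two
completions of $U$ are joined by a chain of completions in which each step
is a blow-up or a blow-down with smooth connected center disjoint from $U$.
So let $V'\to V$ be the blow-up along such a center $\Sigma$ of codimension
$\ge2$, with exceptional divisor $D$. Up to birational equivalence, the
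boundary divisors of $V'$ are $D_1,\dots,D_r$ and $D$. The blow-up formula
\cite[Theorem 7.31]{Vo} gives isomorphisms of Hodge structures
\begin{align*}
H^3(V',\Z)&\cong H^3(V,\Z)\oplus H^1(\Sigma,\Z)(-1),\\
H^4(V',\Q)_\tr&\cong H^4(V,\Q)_\tr\oplus H^2(\Sigma,\Q)_\tr(-1).
\end{align*}
Hence $\eta(V')-\eta(V)=\eps(\Sigma)$. This equals $\eps(D)$, because $D$
is a projective bundle over $\Sigma$.

Finally, a completion of $U$ is also a completion of any big open subset of
$U$, with the same boundary divisors.
\end{proof}

\subsection{Completions of affine space}

\begin{lem}\label{acyclic}
Let $U$ be a smooth quasi-projective variety with
$H^2(U,\Z)=H^3(U,\Z)=0$.
\begin{enumerate}[(a)]
\item If $V$ is a completion of $U$ with boundary divisors $D_i$, then
$$
H^3(V,\Z)\cong\bigoplus_iH^1(\tilde D_i,\Z)(-1).
$$
In particular, $\chi_1(U)=0$.
\item There is a rational Hodge structure $H$ with $\chi_2(U)=[H]$.
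\end{enumerate}
\end{lem}

\begin{proof}
(a) We use integral coefficients. Put $D=V\setminus U$ and choose
resolutions $\tilde D_i\to D_i$. Choose a closed subset $\Sigma\subseteq D$
of codimension $\ge2$ in $V$ such that $D^\circ=D\setminus\Sigma$ is a
disjoint union of smooth open subsets of the $D_i$, over which the
resolutions are isomorphisms. Consider the Gysin map $\gamma$ and the
restriction map $\rho$ in
$$
\bigoplus_iH^1(\tilde D_i)(-1)\stackrel{\gamma}{\longrightarrow}H^3_D(V)
\stackrel{\rho}{\longrightarrow}H^3_{D^\circ}(V\setminus\Sigma)
=H^1(D^\circ)(-1).
$$
Both are morphisms of mixed Hodge structures. Since $H^3_\Sigma(V)=0$, the
map $\rho$ is injective. The composite $\rho\gamma$ is restriction to
$D^\circ$. It is injective, and the residues embed its cokernel into a sum
of copies of $\Z(-2)$. Therefore $\gamma$ is injective, with a torsion-free
cokernel that is pure of weight four.

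By assumption, $H^3_D(V)\to H^3(V)$ is an isomorphism. So $H^3_D(V)$ is
pure of weight three, and the cokernel of $\gamma$ is zero.

(b) By Lemma \ref{inv} we may take a completion whose boundary is a simple
normal crossing divisor. Deligne's weight spectral sequence
\cite[\S3.2]{De} identifies $\mathrm{Gr}^W_4H^3(U,\Q)$ with the middle
cohomology of the complex
$$
\bigoplus_{i<j}H^0(D_i\cap D_j,\Q)(-2)\longrightarrow
\bigoplus_iH^2(D_i,\Q)(-1)\longrightarrow H^4(V,\Q).
$$
This cohomology vanishes, and the left term consists of Hodge classes. Thus
$\bigoplus_iH^2(D_i,\Q)_\tr$ embeds into $H^4(V,\Q)_\tr(1)$. The cokernel
represents $\chi_2(U)$.
\end{proof}

We also need a classical observation.

\begin{lem}\label{alb}
Let $\tilde D$ be a smooth projective variety. Suppose there is a nonzero
holomorphic $1$-form $\omega$ with $\omega\wedge\omega'=0$ for all
holomorphic $1$-forms $\omega'$. Then
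$H^1(\tilde D,\Z)\cong H^1(\Gamma,\Z)$ for a smooth projective curve
$\Gamma$. In particular, this lattice has a principal polarization.
\end{lem}

\begin{proof}
At a point where $\omega$ does not vanish, all holomorphic $1$-forms are
proportional to $\omega$. So the image of the Albanese map is a curve. Let
$\Gamma$ be its normalization. The maps
$\tilde D\to\Gamma\to\mathrm{Alb}(\tilde D)$ induce homomorphisms
$$
\mathrm{Alb}(\tilde D)\longrightarrow J(\Gamma)\longrightarrow
\mathrm{Alb}(\tilde D).
$$
The first is surjective and the composite is the identity. Hence both are
isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CGthm}]
Let $D_i$ be the boundary divisors of $U$ in $Z$. Lemma \ref{acyclic}(b)
gives $\sum_ih^{2,0}(\tilde D_i)\le h^{3,1}(Z)=0$. By Lemma \ref{alb}, each
$H^1(\tilde D_i,\Z)$ is zero or is the first cohomology of a curve. Now
apply Lemma \ref{acyclic}(a).
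\end{proof}

\section{A class with no principal polarization}\label{s2}

\subsection{The curves}

\begin{sit}\label{curves}
Let $E$ and $P$ be non-isogenous elliptic curves without complex
multiplication. Up to translation there are only finitely many triple
covers of $E$ with a single branch point. We assume that $P$ is not
isogenous to a factor of the Jacobian of any of them. For a given $E$, these
conditions exclude countably many curves $P$.

Following \cite{FK}, choose an isomorphism $E[3]\to P[3]$ that inverts the
Weil pairing, and let $J$ be the quotient of $E\times P$ by its graph. The
graph is maximal isotropic for three times the product polarization, which
therefore descends to a principal polarization of $J$. The curves $E$ and
$P$ embed into $J$ and have degree three there. They are the only elliptic
subgroups of $J$, and they meet in nine points. So $J$ is not a product of
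elliptic curves. Its theta divisor is therefore a smooth curve $C$ of genus
two, and $J=J(C)$.

The homomorphism $J\to J/P=E/E[3]\cong E$ restricts to a triple cover
$$
\pi\colon C\longrightarrow E.
$$
Its ramification divisor has degree two. By the assumption on $P$, the cover
has two simple branch points $b_1,b_2$. After composing $\pi$ with a general
translation we have
\begin{equation}\label{branch}
b_i+b_j\ne0\qquad\text{for all }i,j\in\{1,2\}.
\end{equation}

Choose also a connected \'etale double cover $E'\to E$, and put
$$
\Lambda=H^1(E,\Z),\qquad\Lambda'=H^1(E',\Z),\qquad M=H^1(C,\Z).
$$
The class that we shall use is
\begin{equation}\label{alpha}
\alpha=[M]+[\Lambda']-[\Lambda]\in K.
\end{equation}
\end{sit}

\begin{prop}\label{nopp}
No lattice $B$ with $[B]=\alpha$ has a principal polarization.
\end{prop}

The proof uses a few numerical invariants, which will be needed again in
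Section \ref{s4}.

\subsection{Isotypic sublattices}

\begin{nota}\label{not2}
Let $H$ be a lattice. Let $H_E$ and $H_P$ be the intersections of $H$ with
the isotypic components of $H_\Q$ of types $H^1(E,\Q)$ and $H^1(P,\Q)$.
Let $H^\sharp$ be the intersection of $H$ with the sum of these two
components, and $H^\flat$ its intersection with the sum of all the others.
Put $\Pi=M_P$, and define positive integers
\begin{align*}
s(H)&=[H:H^\sharp\oplus H^\flat],&
d_E(H)&=\Bigl[H_E:\sum_{u\in\Hom(\Lambda,H)}u(\Lambda)\Bigr],\\
g(H)&=[H^\sharp:H_E\oplus H_P],&
d_P(H)&=\Bigl[H_P:\sum_{u\in\Hom(\Pi,H)}u(\Pi)\Bigr].
\end{align*}
All these constructions respect direct sums. Thus $H\mapsto H^\sharp$
induces an endomorphism of $K$, and $s,g,d_E,d_P$ induce homomorphisms
$K\to\Q^*$.
\end{nota}

\begin{sit}\label{facts}
We record three elementary facts.

(1) The sublattices $H_E$, $H_P$ and $H^\flat$ are mutually orthogonal for
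every polarization of $H$. Indeed, a polarization is a morphism
$H\to H^\vee(-1)$, and the first cohomology of an elliptic curve is
self-dual in this sense.

(2) Suppose that $H=H^\sharp$ is principally polarized. Then $H_E$ and $H_P$
are saturated, and each is the orthogonal complement of the other. By
unimodularity, the orthogonal projection of $H$ to $H_E\otimes\Q$ is the
dual lattice $H_E^*$, and
$$
H_E^*/H_E\cong H/(H_E\oplus H_P)\cong H_P^*/H_P.
$$

(3) A lattice of rank two and type $(1,0),(0,1)$ has a unique principal
polarization, and every polarization is a positive multiple of it. An
embedding of index $k$ between two such lattices pulls the principal
polarization back to $k$ times the principal polarization.
\end{sit}

\subsection{Proof of Proposition \ref{nopp}}

Let $\theta$ be the canonical principal polarization of $M$. The kernel of
$J\to E$ is connected, so $\pi^*\Lambda$ is saturated in $M$. Thus
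$M_E=\pi^*\Lambda\cong\Lambda$. Since $\deg\pi=3$, the restriction of
$\theta$ to $M_E$ is three times the principal polarization. By
\ref{facts}(2), the same holds for $M_P$, and $g(M)=9$. Clearly
$d_E(M)=d_P(M)=1$.

As $E$ has no complex multiplication, $\Hom(\Lambda,\Lambda')$ is infinite
cyclic. The pull-back map has index two, so it is a generator, and
$d_E(\Lambda')=2$. Altogether,
\begin{equation}\label{values}
g(\alpha)=9,\qquad d_E(\alpha)=2,\qquad d_P(\alpha)=1.
\end{equation}

Suppose now that $[B]=\alpha$ and that $\beta$ is a principal polarization
of $B$. There is a lattice $N$ with
\begin{equation}\label{stable}
B\oplus\Lambda\oplus N\cong M\oplus\Lambda'\oplus N.
\end{equation}
In particular, $B_\Q\cong M_\Q$. By \eqref{values} and \ref{facts}(2), the
restrictions of $\beta$ to $B_E$ and to $B_P$ are again three times the
principal polarizations.

We claim that there is an embedding $\varphi\colon M\to B$ of index prime
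to $3$. Let $L$ be the direct sum of $B,M,\Lambda,\Lambda',N$, and put
$R=\End(L)\otimes\Z_3$. For a direct summand $H$ of $L$, the right
$R$-module $\hat H=\Hom(L,H)\otimes\Z_3$ is a direct summand of $R$, and
$$
\Hom_R(\hat H_1,\hat H_2)=\Hom(H_1,H_2)\otimes\Z_3.
$$
The inclusion $\Lambda\subset\Lambda'$ has index two, so
$\hat\Lambda\cong\hat\Lambda'$. The Krull--Schmidt theorem holds for
finitely generated modules over the finite $\Z_3$-algebra $R$
\cite[Theorem 6.12]{CR}. Hence \eqref{stable} implies $\hat M\cong\hat B$.
So some element of $\Hom(M,B)\otimes\Z_3$ is an isomorphism
$M\otimes\Z_3\to B\otimes\Z_3$. Any $\varphi\in\Hom(M,B)$ congruent to it
modulo $3$ has the required property.

The groups $\Hom(M_E,B_E)$ and $\Hom(M_P,B_P)$ are infinite cyclic. By
\eqref{values}, their generators have indices $2$ and $1$. Therefore
$$
[B_E:\varphi(M_E)]=2m^2\qquad\text{and}\qquad[B_P:\varphi(M_P)]=n^2
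$$
for some integers $m,n$. The isomorphism $\varphi\otimes\Z_3$ restricts to
isomorphisms of the saturated isotypic sublattices. So $m$ and $n$ are prime
to $3$.

By \ref{facts}(3), we have $\varphi^*\beta=2m^2\theta$ on $M_E$ and
$\varphi^*\beta=n^2\theta$ on $M_P$. Writing $x_E$ for the projection of
$x\in M$ to $M_E\otimes\Q$, we obtain
$$
(\varphi^*\beta-n^2\theta)(x,y)=(2m^2-n^2)\,\theta(x_E,y_E).
$$
The left side is an integer. By \ref{facts}(2), the vectors $x_E$ and $y_E$
range over $\frac13M_E$, where $\theta$ takes the value $\frac13$. Thus $3$
divides $2m^2-n^2$. But $2m^2-n^2\equiv1\pmod3$, a contradiction.\qed

\section{A rational fivefold}\label{s3}

We keep the notation of \ref{curves}. This section proves the following
result.

\begin{thm}\label{example}
There is a smooth projective rational fivefold $X=X(E,P)$ with
$\eta(X)=(\alpha,0)$. In particular, $h^{3,1}(X)=0$, and $J^3(X)$ is an
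abelian surface that is isogenous to $E\times P$ and has no principal
polarization.
\end{thm}

The second assertion follows from the first and Proposition \ref{nopp}. To
prove the first, we build a del Pezzo fibration over $E$ from the covers $C$
and $E'$. Its total space is irregular. We pass to a rational variety by
taking a Weil restriction along $E\to E/\{\pm1\}=\PP^1$.

\subsection{A sextic del Pezzo fibration}

The sheaf $\cA=\pi_*\cO_C$ is an $\cO_E$-algebra of rank three. Let
$\PP(\cA)\to E$ be the bundle of lines in $\cA$, and let
$$
Y_0=\bigl\{([a],[b])\in\PP(\cA)\times_E\PP(\cA):\
ab=0\text{ in }\cA/\cO_E\bigr\}.
$$

\begin{lem}\label{dP}
The scheme $Y_0$ is a smooth projective threefold. All fibers of $Y_0\to E$
are irreducible rational surfaces. Over $E\setminus\{b_1,b_2\}$ they are
smooth del Pezzo surfaces of degree six.
\end{lem}

\begin{proof}
We work locally on $E$ in the analytic topology. Away from the branch points
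we have $\cA\cong\cO^3$. Writing $a=(u_1,u_2,u_3)$ and $b=(v_1,v_2,v_3)$, the
equations become
$$
u_1v_1=u_2v_2=u_3v_3.
$$
They define the graph of the standard quadratic transformation, that is, the
blow-up of $\PP^2$ in the three coordinate points.

Near a branch point we have $\cA\cong\cO[x]/(x^2-t)\times\cO$, where $t$ is
a local coordinate. For $a=(u_0+u_1x,u_2)$ and $b=(v_0+v_1x,v_2)$ the
equations are
\begin{equation}\label{local}
u_0v_1+u_1v_0=0,\qquad u_0v_0+tu_1v_1-u_2v_2=0.
\end{equation}
Suppose that, at a point with $t=0$, a combination of the differentials of
these equations in $(u,v)$ vanishes, with coefficients
$(\lambda,\mu)\ne(0,0)$. Then
$$
\lambda u_0=0,\qquad\lambda u_1+\mu u_0=0,\qquad\mu u_2=0,
$$
and the same holds for $v$. If $\lambda\mu\ne0$, this forces $u=0$. If
$\mu=0$, it gives $u=v=(0:0:1)$, which violates \eqref{local}. If
$\lambda=0$, it gives $u=v=(0:1:0)$. At this last point the differential of
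the first equation is nonzero and does not involve $dt$, while that of the
second equation is $dt$. Hence $Y_0$ is smooth of dimension three.

The fiber over $t=0$ is a complete intersection of two ample divisors in
$\PP^2\times\PP^2$ with a single singular point. It is therefore connected
and normal, hence irreducible. The first projection is birational on it,
since $[b]=[a^{-1}]$ whenever $a$ is a unit.
\end{proof}

Let $\Z/2$ act on $Y_0$ by exchanging $a$ and $b$, and on $E'$ by the deck
transformation. Put
$$
f\colon Y=(Y_0\times_EE')/(\Z/2)\longrightarrow E.
$$
This projective family is \'etale locally isomorphic to $Y_0\to E$, so Lemma
\ref{dP} holds for it as well. It has the section $a=b=1$. Let $S$ be its
generic fiber, a sextic del Pezzo surface over $F=\C(E)$.

\begin{lem}\label{link}
There is a birational map $S\dashrightarrow\PP^2_F$ with the following
properties.
\begin{enumerate}[(a)]
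\item It contracts exactly two irreducible $F$-curves. Their function fields
are $\C(C)(z)$ and $\C(E')(z)$, where $z$ is a variable.
\item Its inverse contracts exactly two irreducible $F$-curves. Both have
function field $F(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\bar F$, the first projection presents $S$ as the blow-up of $\PP^2$
in three points. Let $h$ be the class of a line and $e_1,e_2,e_3$ the
exceptional classes. The second projection is given by
$h'=2h-e_1-e_2-e_3$. Exchanging $a$ and $b$ exchanges $h$ and $h'$, and it
fixes each class $h-e_i$. Permuting the sheets of $\pi$ fixes $h$ and $h'$,
and it permutes the $e_i$. Consequently the Galois group of $F$ acts on
$\{h-e_1,h-e_2,h-e_3\}$ as on the sheets of $C\to E$, and on $\{h,h'\}$ as on
the sheets of $E'\to E$.

Blow up the $F$-point $a=b=1$. Denote the exceptional curve by
$G_1\cong\PP^1_F$ and its class by $e$. The four points in $\PP^2$ are in
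general position, so the result is a quintic del Pezzo surface. The classes
$h-e_i-e$ are represented by three disjoint $(-1)$-curves, which form one
Galois orbit. Contracting them yields a del Pezzo surface $Q$ of degree
eight. Its geometric Picard lattice is spanned by
$$
r=h-e\quad\text{and}\quad r'=h'-e,\qquad\text{where }r^2=r'^2=0,\ rr'=1.
$$
Thus $Q_{\bar F}\cong\PP^1\times\PP^1$, and the two rulings are permuted as
the sheets of $E'\to E$. Since $er=er'=1$, the image of $G_1$ in $Q$ is a
curve of bidegree $(1,1)$.

Blow up an $F$-point on this image, with exceptional curve
$G_2\cong\PP^1_F$. Then contract the strict transforms of the two rulings
through that point. The result is a form of $\PP^2$, and by Tsen's theorem
it is $\PP^2_F$.

The composite map contracts the orbit of three curves and the orbit of two
curves. These are birational to conics over $\C(C)$ and over $\C(E')$,
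respectively, and the conics are rational by Tsen's theorem. The inverse map
contracts the images of $G_1$ and $G_2$.
\end{proof}

\subsection{Weil restriction}

\begin{sit}\label{constr}
Consider the fivefold
$$
W=\{(y,y')\in Y\times Y:\ f(y)+f(y')=0\}.
$$
By \eqref{branch}, at each point of $W$ the map $f$ is a submersion at $y$
or at $y'$. Hence $W$ is smooth. It is connected, because its fibers
$Y_e\times Y_{-e}$ over $e\in E$ are connected.

The involution $\sigma(y,y')=(y',y)$ acts on $W$. Its fixed locus consists
of the diagonals of $Y_e\times Y_e$ for the four points $e\in E[2]$. Again by
\eqref{branch}, these are smooth del Pezzo surfaces. Let $\tilde W$ be the
blow-up of $W$ along the fixed locus. The lifted involution has the
exceptional divisor as its fixed locus. Therefore
$$
X=\tilde W/\sigma
$$
is a smooth projective fivefold. It maps onto $E/\{\pm1\}=\PP^1$.

Each component of a fiber of $X\to\PP^1$ is either dominated by some
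$Y_e\times Y_{-e}$, or is a $\PP^2$-bundle over $Y_e$ with $e\in E[2]$. By
Lemma \ref{dP}, all these components are unirational.

Put $\kappa=\C(\PP^1)$, and let $\iota$ be the nontrivial automorphism of
$F/\kappa$. The generic fiber of $W\to E$ is $S\times_FS^\iota$, and
$\sigma$ is its natural descent datum. So the generic fiber of $X\to\PP^1$ is
the Weil restriction $R(S)=R_{F/\kappa}(S)$.
\end{sit}

\begin{proof}[Proof of Theorem \ref{example}]
Choose an open subset $S^\circ\subseteq S$ that the map of Lemma \ref{link}
identifies with an open subset of $\A^2_F=\PP^2_F\setminus\ell$, where $\ell$
is a line. Then $R(S^\circ)$ is open both in $R(S)$ and in
$R(\A^2_F)=\A^4_\kappa\subset\PP^4_\kappa$. Spreading out, we find a common
open subset $U$ of $X$ and of $\PP^1\times\PP^4$ whose generic fiber over
$\PP^1$ is $R(S^\circ)$. In particular, $X$ is rational.

We compute $\chi(U)$ from both completions. For an irreducible variety over
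$F$ or over $\kappa$, the symbol $\eps$ refers to its function field as an
extension of $\C$. In both completions, the boundary divisors contained in
fibers over $\PP^1$ are unirational and contribute nothing. The other
boundary divisors correspond to the prime divisors in
$R(S)\setminus R(S^\circ)$ and in $\PP^4_\kappa\setminus R(S^\circ)$,
respectively.

After base change to $F$, the divisorial components of
$R(S)\setminus R(S^\circ)$ are
$$
\Gamma\times_FS^\iota\qquad\text{and}\qquad S\times_F\Gamma^\iota,
$$
where $\Gamma$ runs over the irreducible $F$-curves in $S\setminus S^\circ$.
These two divisors are distinct and are exchanged by $\iota$. So each
$\Gamma$ gives exactly one prime divisor over $\kappa$, with the same
function field as $\Gamma\times_FS^\iota$. Since $S^\iota$ is $F$-rational,
this divisor contributes $\eps(\Gamma)$.

The same reasoning applies to $R(S^\circ)\subseteq R(\A^2_F)$. The hyperplane
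at infinity of $\PP^4_\kappa$ is rational over $\C$ and contributes nothing.
As $\eta(\PP^1\times\PP^4)=0$, Lemma \ref{inv} gives
\begin{align*}
\eta(X)&=\sum_{\Gamma\subseteq S\setminus S^\circ}\eps(\Gamma)
-\sum_{\Gamma\subseteq\A^2_F\setminus S^\circ}\eps(\Gamma)\\
&=\sum_{\Gamma\subseteq S\setminus S^\circ}\eps(\Gamma)
-\sum_{\Gamma\subseteq\PP^2_F\setminus S^\circ}\eps(\Gamma)+\eps(\ell).
\end{align*}
In the last line, the curves that are not contracted cancel in pairs. The
function field of $\ell$ is $F(z)$. By Lemma \ref{link},
$$
\eta(X)=\eps(C)+\eps(E')-2\eps(E)+\eps(E)=(\alpha,0).
$$
\end{proof}

\section{Absence of charts}\label{s4}

A member of $\cC$ may have holomorphic $2$-forms on its boundary divisors,
and $h^{3,1}(\cP\times\bar T)$ need not vanish for a completion $\bar T$ of
$T$. So the argument for Theorem \ref{CGthm} does not apply as it stands. We
choose $E$ and $P$ so that the wedge products that matter vanish
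nevertheless.

\subsection{Choice of the elliptic curves}

\begin{sit}\label{choice}
Fix a completion of each member of $\cC$, and a smooth projective model of each
of its boundary divisors. Let $\cH$ be the smallest class of polarizable
rational Hodge structures that contains $\Q$ and the cohomology groups of all
these projective varieties, and that is closed under isomorphisms, finite
direct sums, direct summands, tensor products, duals and Tate twists. It has
countably many isomorphism classes.

An isogeny class of elliptic curves is countable. So we can choose $E$
without complex multiplication and with $\Lambda_\Q\notin\cH$. Let $\cH'$ be
the class generated in the same way by $\cH$ and $\Lambda_\Q$. Choose $P$ as
in \ref{curves} and with $H^1(P,\Q)\notin\cH'$. Note that
$\Pi_\Q\cong H^1(P,\Q)$.
\end{sit}

\begin{lem}\label{vanish}
For all $H_1,H_2\in\cH$ we have
$$
\Hom(\Lambda_\Q\otimes H_1,H_2)=\Hom(\Pi_\Q\otimes H_1,H_2)
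=\Hom(\Pi_\Q\otimes\Lambda_\Q,H_2)=0.
$$
\end{lem}

\begin{proof}
These groups are $\Hom(\Lambda_\Q,H_2\otimes H_1^\vee)$,
$\Hom(\Pi_\Q,H_2\otimes H_1^\vee)$ and
$\Hom(\Pi_\Q,H_2\otimes\Lambda_\Q^\vee)$. The structures $\Lambda_\Q$ and
$\Pi_\Q$ are simple. A nonzero element would therefore make $\Lambda_\Q$ a
summand of a member of $\cH$, or $\Pi_\Q$ a summand of a member of $\cH'$.
\end{proof}

\subsection{The obstruction}

\begin{defi}\label{adm}
Let $K_\cH\subseteq K$ be the subgroup generated by the lattices $H$ with
$H_\Q\in\cH$. We call a smooth quasi-projective variety $U$
{\em admissible} if $\chi_1(U)\in K_\cH$ and $\chi_2(U)=[H]-[H']$ for rational
Hodge structures $H$ and $H'$ with $H'\in\cH$.
\end{defi}

By Lemma \ref{inv}, big open subsets of members of $\cC$ are admissible. By
Lemma \ref{acyclic}, so are the varieties with $H^2(U,\Z)=H^3(U,\Z)=0$.

\begin{prop}\label{obstr}
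Let $Z$ be a smooth projective variety such that $H^4(Z,\Q)\in\cH$ and the
first component of $\eta(Z)$ lies in $\alpha+K_\cH$. Then $Z$ has no
admissible open subset.
\end{prop}

\begin{proof}
Suppose that $U\subseteq Z$ is admissible. Let $D_1,\dots,D_r$ be its boundary
divisors, and put $H_i=H^1(\tilde D_i,\Z)$. Lemma \ref{inv} gives
$\sum_i\eps(D_i)=\eta(Z)-\chi(U)$. With $H,H'$ as in Definition \ref{adm}, the
second component of this identity says that
$$
H\oplus\bigoplus_iH^2(\tilde D_i,\Q)_\tr\cong H^4(Z,\Q)_\tr(1)\oplus H'.
$$
The right side belongs to $\cH$. Hence
\begin{equation}\label{H2}
H^2(\tilde D_i,\Q)\in\cH\qquad\text{for all }i.
\end{equation}
The first component says that
\begin{equation}\label{H1}
\sum_i[H_i]\in\alpha+K_\cH.
\end{equation}
It follows that $\Lambda_\Q$ and $\Pi_\Q$ each occur exactly once in
$\bigoplus_iH_i\otimes\Q$, and that all other simple summands belong to $\cH$.

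Fix $i$ with $H_i^\sharp\ne0$. Write $H_i\otimes\Q=L\oplus L'$, where $L$ is
isomorphic to one of $\Lambda_\Q$ and $\Pi_\Q$. Every simple summand of $L'$
is isomorphic to the other one or belongs to $\cH$. The cup product
$$
L\otimes L'\longrightarrow H^2(\tilde D_i,\Q)
$$
is a morphism of Hodge structures, so it is zero by \eqref{H2} and Lemma
\ref{vanish}. Let $\omega$ span the line $L^{1,0}$. Then $\omega\wedge\omega'$
is cohomologous to zero for every holomorphic $1$-form $\omega'$ on
$\tilde D_i$. Being holomorphic, it is zero. By Lemma \ref{alb}, the lattice
$H_i$ has a principal polarization.

A lattice whose rationalization lies in $\cH$ has zero $\sharp$-part. So the
homomorphism $s$ of \ref{not2} equals $1$ on $K_\cH$. Also $s(\alpha)=1$. Now
\eqref{H1} gives $\prod_is(H_i)=1$. As the factors are positive integers,
$H_i=H_i^\sharp\oplus H_i^\flat$ for every $i$. By \ref{facts}(1) this
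decomposition is orthogonal for every polarization. Hence a principal
polarization of $H_i$ restricts to a principal polarization of $H_i^\sharp$.

Thus $B=\bigoplus_iH_i^\sharp$ is principally polarized. Applying $\sharp$ to
\eqref{H1} gives $[B]=\alpha$. This contradicts Proposition \ref{nopp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $E$ and $P$ as in \ref{choice}, and let $X=X(E,P)$ be the fivefold of
Theorem \ref{example}. Let $\bar T$ be the chosen completion of $T$, and put
$Z=\cP\times\bar T$.

Since $X$ is rational, $H^1(X,\Z)=0$ and $H^2(X,\Q)$ consists of Hodge classes.
By Theorem \ref{example}, so does $H^4(X,\Q)$. The projective bundle formula
shows that $\cP$ has the same three properties and that
$H^3(\cP,\Z)\cong H^3(X,\Z)$. Since $T$ is unirational, $H^1(\bar T,\Z)=0$. The
K\"unneth formula now gives $H^4(Z,\Q)\in\cH$ and, modulo torsion,
$$
H^3(Z,\Z)\cong H^3(X,\Z)\oplus H^3(\bar T,\Z).
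$$
So Proposition \ref{obstr} applies to $Z$. An open subset of $\cP\times T$
satisfying (a) or (b) would be an admissible open subset of $Z$. Hence there is
none.
\end{proof}

\begin{rem}
The obstruction is not visible up to isogeny, because $J^3(X)$ is isogenous to
the product of Jacobians $E\times P$. It comes from the fact that the degree of
$E'\to E$ is not a square modulo the degree of $C\to E$.
\end{rem}

\section{Applications and problems}\label{s5}

\subsection{Cones and torsors}

Let $X$ be the fivefold that Theorem \ref{main} provides for the set of all
smooth quasi-projective varieties defined over $\overline\Q$, taken up to
isomorphism.

\begin{cor}\label{cones}
Let $\hat X$ be one of the following: $X$ itself, an affine cone over $X$, the
universal torsor over $X$, or a torsor under a vector bundle on $X$. Let $T$ be
a smooth quasi-projective unirational variety defined over $\overline\Q$. Then
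no open subset of $\hat X\times T$ is
\begin{enumerate}[(i)]
\item definable over $\overline\Q$;
\item isomorphic to a big open subset of an affine space;
\item isomorphic to a toric variety, a spherical variety, or a connected linear
algebraic group; or
\item smooth and contractible.
\end{enumerate}
\end{cor}

\begin{proof}
A torsor under a vector bundle is open in a projectivized vector bundle. A
torsor under a torus is open in a fiber product of bundles
$\PP(\cO\oplus L)$, where $L$ is a line bundle. So the smooth locus of $\hat X$
is open in a tower $\cP\to X$. In the case of a cone, note that the vertex is
singular because $X$ is not a projective space.

Now (ii) and (iv) follow from Theorem \ref{main}, and so does (i) after passing
to the smooth locus. Each variety in (iii) has an open subset of the form
$\A^k\times\G_m^l$, so (iii) follows from (i).
\end{proof}

In particular, no product of $X$ with affine and projective spaces belongs to
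the class $\cA$, although all these products are Gromov elliptic by \cite{Ba}.

\subsection{Birational models}

Recall that a birational map of normal projective varieties is a
{\em contraction} if its inverse contracts no divisor.

\begin{cor}
For no $N$ does the rational variety $X\times\PP^N$ admit a birational
contraction to a normal projective variety defined over $\overline\Q$.
\end{cor}

\begin{proof}
The inverse of a contraction to $V$ embeds a big open subset of $V_{\rm reg}$
into $X\times\PP^N$ as an open subset.
\end{proof}

The phenomenon occurs in the stable birational class of every flexible variety.

\begin{cor}
Let $V$ be a smooth flexible affine variety. There is a smooth projective
variety $Z$, birational to $V\times\A^5$, such that no $Z\times\PP^N$ has an
open subset isomorphic to a big open subset of $V\times\A^{N+5}$.
\end{cor}

\begin{proof}
A completion $\bar V$ of $V$ is unirational by \cite[Proposition 5.1]{AFKKZ}.
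Apply Theorem \ref{main} to the set consisting of $\bar V$ and all
$V\times\A^k$, and let $Z$ be the product of the resulting fivefold with
$\bar V$.
\end{proof}

\subsection{Open problems}

\begin{prob}
Let $\hat X$ be an affine cone over $X(E,P)$. Is $\hat X\times\A^N$ flexible for
some $N$? Or does $\SAut(\hat X\times\A^N)$ always preserve the fibers of the
rational map to $\PP^1$ given by \ref{constr}?
\end{prob}

The intermediate Jacobian of a rational threefold is principally polarized, so
our obstruction vanishes in dimension three.

\begin{prob}
Does Theorem \ref{main} hold with a rational threefold or fourfold in place of
the fivefold?
\end{prob}

\end{document}
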